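\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of decay for the damped wave equation]
{A short proof of the decay in $W^{1,\infty}$ for the 1D damped wave equation on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $2\times2$ hyperbolic system associated with the damped wave
equation on $(0,1)$. Amadori and Aqel proved, by wave-front tracking and an
analysis of large transition matrices, that a sufficiently small constant
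damping $d$ contracts the invariant domain of this system in unit time. We give
a direct proof, which applies to every $d>0$ and yields the smaller contraction
constant $1-d\ee^{-d}$. After a reflection, the solution is a series of averages
of the initial datum, and at time one the first-order term vanishes because the
datum has zero mean. Exponential decay in $L^\infty$ follows. We also give a
short proof of the well-posedness of the semilinear problem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the semilinear system
\begin{equation}\label{system}
\begin{cases}
\partial_t\rho+\partial_xJ=0,\\
\partial_tJ+\partial_x\rho=-2k(x)\alpha(t)g(J),
\end{cases}
\qquad x\in I=[0,1],\quad t\in\R_+=[0,\infty),
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{data}
(\rho,J)(\cdot,0)=(\rho_0,J_0)\in L^\infty(I),\qquad J(0,t)=J(1,t)=0.
\end{equation}
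Throughout, $\alpha:\R_+\to[0,1]$ is measurable and
\[
0\le k\in L^1(I),\qquad g\in C^1(\R),\quad g(0)=0,\quad g'\ge0 .
\]
With $\rho=-\partial_xu$ and $J=\partial_tu$, system \eqref{system} is the
first-order form of the wave equation
$\partial_{tt}u-\partial_{xx}u+2k\alpha\,g(\partial_tu)=0$. We call the damping
\emph{linear} when
\begin{equation}\label{linear}
k\equiv d>0,\qquad g(J)=J,
\end{equation}
and \emph{intermittent} when, for some $0<T_1<T_2$,
\begin{equation}\label{onoff}
\alpha=1\ \text{ on }[0,T_1),\qquad \alpha=0\ \text{ on }[T_1,T_2),\qquad
\alpha\ \text{ is $T_2$-periodic}.
\end{equation}

Decay of $(\rho,J)$ in $L^p$, $1<p<\infty$, is studied in \cite{CMP,KMJC,CN},
where the damping may be localized in space. The method of \cite{CN} does not
reach $p=\infty$, and \cite{KMJC} treats this endpoint for constant damping in a
restricted range. Decay in $L^\infty$ for data of bounded variation is proved in
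\cite{AADS}. Amadori and Aqel \cite{AA} reached $L^\infty$ data by showing that a
linear damping contracts the invariant domain in unit time.

The proof in \cite{AA} builds wave-front tracking approximations and encodes
their jumps by a $2N\times2N$ transition matrix. It expands the $N$-th power of
this matrix combinatorially, reconstructs the solution from the jumps, and
concludes by compactness and density. Our purpose is twofold:
\begin{itemize}
\item[--] to prove the contraction directly on the equation, from one Picard
series and one integral;
\item[--] to recover the accompanying well-posedness and decay theorems of
\cite{AA}, also without any discretization.
\end{itemize}

\subsection{Main results}
The notion of solution is that of \cite{AA}.

\begin{definition}\label{def:weak}
A pair $(\rho,J)$ is a \emph{weak solution} of \eqref{system}--\eqref{data} if:
\begin{itemize}
\item[(a)] it belongs to $C(\R_+;L^1(I))$, lies in $L^\infty(I)$ at each time,
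and equals $(\rho_0,J_0)$ at $t=0$;
\item[(b)] the first equation holds against $C^1$ test functions with compact
support in $[0,1]\times(0,\infty)$, and the second against those with compact
support in $(0,1)\times(0,\infty)$.
\end{itemize}
\end{definition}

Let $f^\pm=(\rho\pm J)/2$ be the diagonal variables. We write $M(t)$ and $m(t)$
for the essential supremum and infimum of $f^\pm(\cdot,t)$, taken over $I$ and
over both signs, and we set $M=M(0)$, $m=m(0)$.

\begin{theorem}\label{thm:wp}
Problem \eqref{system}--\eqref{data} has exactly one weak solution. For every
$t\ge0$ it satisfies $\int_I\rho(x,t)\,dx=\int_I\rho_0\,dx$ and
\[
m\le f^\pm(x,t)\le M,\qquad |J(x,t)|\le M-m\qquad\text{for a.e. }x\in I.
\]
\end{theorem}

The square $[m,M]^2$ is thus invariant. The main theorem says that it shrinks.

\begin{theorem}\label{thm:main}
Assume \eqref{linear} with any $d>0$. Let $\alpha=1$ on $[0,1)$ and
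$\int_I\rho_0=0$, and set
\[
c(d)=1-d\,\ee^{-d}\in(0,1).
\]
Then, for every $t\ge1$,
\begin{equation}\label{contraction}
c(d)\,m\le f^\pm(x,t)\le c(d)\,M\qquad\text{for a.e. }x\in I.
\end{equation}
In particular, $M(t)-m(t)\le c(d)(M-m)$.
\end{theorem}

Iteration gives exponential decay. Here $[\,\cdot\,]$ is the integer part.

\begin{theorem}\label{thm:decay}
Assume \eqref{linear} with any $d>0$, and let $\int_I\rho_0=0$. Then
\[
\|J(\cdot,t)\|_{L^\infty}\le C_1\ee^{-C_3t},\qquad
\|\rho(\cdot,t)\|_{L^\infty}\le C_2\ee^{-C_3t}\qquad(t\ge0),
\]
with $C_2=2C_1$, in each of the following cases:
\begin{itemize}
\item[\textbf{(a)}] $\alpha\equiv1$, with $C_1=(M-m)/c(d)$ and $C_3=|\ln c(d)|$;
\item[\textbf{(b)}] $\alpha$ as in \eqref{onoff} and $T_1\ge1$, with
$C_1=(M-m)/c(d)^{[T_1]}$ and $C_3=\frac{[T_1]}{T_2}|\ln c(d)|$.
\end{itemize}
\end{theorem}

\begin{rmk}
(a) These statements contain Theorems 1.1--1.3 of \cite{AA}. There $\alpha$ has
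locally bounded variation, the contraction constant is
\[
\CC(d)=\ee^{-d}\bigl(1+(1+d)^2(\ee^d-d-1)\bigr),
\]
and $d$ is confined to an interval $(0,d^*)$, with $d^*<3/4$, on which $\CC<1$.
Deleting the factor $(1+d)^2$ turns $\CC(d)$ into $c(d)$, so $c(d)<\CC(d)$ for
all $d>0$. We do not discuss the estimates of \cite{AA} for the numerical scheme.

(b) If $\int_I\rho_0=0$, the function $u(x,t)=-\int_0^x\rho(y,t)\,dy$ vanishes at
$x=0,1$, and
$\|u(\cdot,t)\|_{L^\infty}\le\|\partial_xu(\cdot,t)\|_{L^\infty}
=\|\rho(\cdot,t)\|_{L^\infty}$. Hence Theorem~\ref{thm:decay} gives the
exponential decay of $u$ in $W^{1,\infty}$.

(c) The idea of expanding in powers of $d$ and cancelling the first-order term
comes from \cite{AADS,AA}. There it is applied to the jumps of approximate
solutions, and the number $1-d\ee^{-d}$ already appears in
\cite[Section~5.2]{AA} as a contraction constant for the $\ell_1$ norm of the
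jumps. Our contribution is to expand the values of the exact solution instead, so
that each term is bounded by positivity alone. The tools are classical. The
reflection is that of d'Alembert's formula, as in \cite{KMJC,CN}. The series is
the Dyson--Phillips expansion, which here is Kac's representation of the
telegrapher's equation \cite{Kac}. Isolating a uniform component is Doeblin's
argument, used for other kinetic equations in \cite{CCEY,EM}. No result of these
papers is used below.
\end{rmk}

Section~\ref{sec:prelim} rewrites the problem as one equation on a circle, and
Section~\ref{sec:wp} proves Theorem~\ref{thm:wp}. Sections~\ref{sec:linear} and
\ref{sec:decay} prove Theorems~\ref{thm:main} and \ref{thm:decay}. These two
proofs rely only on Section~\ref{sec:prelim}, so a reader interested in the main
theorem may skip Section~\ref{sec:wp} and the appendix.

\section{Preliminaries}\label{sec:prelim}

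Let $\TT=\R/2\Z$. We place the two diagonal variables on the two halves of this
circle, and extend the source as an odd function: for $0<x<1$,
\begin{equation}\label{unfold}
F(\pm x,t)=f^\pm(x,t),\qquad
q(\pm x,t)=\pm k(x)\alpha(t)\,g\bigl(F(x,t)-F(-x,t)\bigr).
\end{equation}
Equivalently, $F=(\rho+J)/2$ on $\TT$, where $\rho$ is extended evenly and $J$
oddly. The correspondence between $(\rho,J)$ and $F$ is a bijection. The
essential bounds of $F(\cdot,t)$ are $m(t)$ and $M(t)$, and
$\int_\TT F\,dx=\int_I\rho\,dx$. We write $F_0=F(\cdot,0)$.

\begin{lemma}\label{lem:char}
Let $F\in C([0,T];L^1(\TT))$ and $q\in L^1(\TT\times(0,T))$. Then condition
{\rm(b)} of Definition~\ref{def:weak} holds on $(0,T)$ if and only if, for every
$t\in[0,T]$,
\begin{equation}\label{char}
F(x+t,t)=F_0(x)-\int_0^tq(x+s,s)\,ds\qquad\text{for a.e. }x\in\TT.
\end{equation}
\end{lemma}

\begin{proof}
We first check that (b) is equivalent to
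\begin{equation}\label{circle}
\partial_t\rho+\partial_xJ=0,\qquad \partial_tJ+\partial_x\rho+2q=0
\qquad\text{in }\mathcal D'(\TT\times(0,T)).
\end{equation}
Assume (b). By parity, it suffices to test the first equation with even $\phi$
and the second with odd $\phi$, and each integral is then twice the integral over
$I$. For the first equation this integral vanishes by (b). For the second, apply
(b) to $\chi_\varepsilon\phi$, where $\chi_\varepsilon\in C_c^\infty(0,1)$ is a
cutoff equal to $1$ on $[\varepsilon,1-\varepsilon]$, with
$|\chi_\varepsilon'|\le2/\varepsilon$. An odd $\phi$ vanishes at $x=0,1$, so
$\chi_\varepsilon'\phi$ stays bounded and tends to $0$ pointwise, and we may let
$\varepsilon\to0$. Conversely, \eqref{circle} gives (b): extend the test function
evenly for the first equation and by zero for the second. The even extension is
Lipschitz, hence admissible by mollification.

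The two equations \eqref{circle} are the even and odd parts of
$2(\partial_tF+\partial_xF+q)=0$. They are therefore equivalent to
$\partial_t[F(x+t,t)]=-q(x+t,t)$. Since $t\mapsto F(\cdot+t,t)$ is continuous in
$L^1(\TT)$, this is equivalent to \eqref{char}.
\end{proof}

We always use the representative of $F$ given by \eqref{char}. It is absolutely
continuous along almost every line $t\mapsto(x+t,t)$, so the product and chain
rules apply along these lines. Since $q$ is odd, integrating \eqref{char} over
$\TT$ gives
\begin{equation}\label{mass}
\int_I\rho(x,t)\,dx=\int_I\rho_0(x)\,dx .
\end{equation}

\section{Well-posedness}\label{sec:wp}

We prove Theorem~\ref{thm:wp} by the classical method of monotone iteration and
by the $L^1$ contraction of quasimonotone systems; for the latter compare
\cite{HN} and \cite[Section~3.5]{AA}.

\subsection{Existence and invariant domain}
Let $L=\max_{|z|\le M-m}g'(z)$ and $b(\pm x)=Lk(x)$ for $0<x<1$. For a measurable
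$F:\TT\times\R_+\to[m,M]$, put $H[F]=bF-q$, with $q$ as in \eqref{unfold}. Then
\[
H[F](\pm x,t)=k(x)\bigl(Lf^\pm\mp\alpha(t)g(f^+-f^-)\bigr)
\]
is nondecreasing in both $f^+$ and $f^-$. Hence the map $\Phi$ defined by
\[
\ee^{B(x,t)}(\Phi F)(x+t,t)=F_0(x)+\int_0^t\ee^{B(x,s)}H[F](x+s,s)\,ds,
\quad B(x,t)=\int_0^tb(x+s)\,ds,
\]
preserves order. For a constant $\mu\in[m,M]$ we have $H[\mu]=b\mu$, so
\[
(\Phi\mu)(x+t,t)=\mu+\ee^{-B(x,t)}\bigl(F_0(x)-\mu\bigr).
\]
Thus $m\le\Phi m\le\Phi M\le M$, and the iterates $\Phi^nm$ increase to a
function $F$ with values in $[m,M]$. By dominated convergence $F=\Phi F$.
Removing the integrating factor $\ee^B$ gives \eqref{char}. Since
$|q|\le(M-m)b\in L^1(\TT)$, formula \eqref{char} shows that
$F\in C(\R_+;L^1(\TT))$. By Lemma~\ref{lem:char} and \eqref{mass}, $F$ defines a
weak solution with all the properties stated in Theorem~\ref{thm:wp}.

\subsection{Uniqueness}
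Let $F,\widetilde F$ be weak solutions that are bounded up to time $t$, and let
$W=F-\widetilde F$. Apply the chain rule to $|W|$ in \eqref{char}, integrate over
$\TT$, and use that $q-\widetilde q$ is odd. This gives
\[
\|W(\cdot,0)\|_{L^1}-\|W(\cdot,t)\|_{L^1}
=\int_0^t\!\!\int_0^1\bigl(\sgn W(x,s)-\sgn W(-x,s)\bigr)\,
(q-\widetilde q)(x,s)\,dx\,ds .
\]
Since $W(x,s)-W(-x,s)=(J-\widetilde J)(x,s)$, both factors are nonnegative where
$J\ge\widetilde J$ and nonpositive where $J\le\widetilde J$. Hence
\begin{equation}\label{L1}
\|W(\cdot,t)\|_{L^1}\le\|W(\cdot,0)\|_{L^1},
\end{equation}
and bounded solutions are unique. Definition~\ref{def:weak} does not explicitly
require a bound that is locally uniform in time, but Appendix~\ref{app} shows
that such a bound always holds. This proves Theorem~\ref{thm:wp}.\qed

\section{The linear case}\label{sec:linear}

Assume \eqref{linear}. Then $q(x,t)=d\alpha(t)\bigl(F(x,t)-F(-x,t)\bigr)$ on all
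of $\TT$, so Lemma~\ref{lem:char} applies to every $F\in C(\R_+;L^1(\TT))$.

\subsection{A series for the solution}
Set
\[
A(t)=d\int_0^t\alpha(s)\,ds,\qquad G(x,t)=\ee^{A(t)}F(x+t,t).
\]
By the product rule, \eqref{char} is equivalent to $G(\cdot,0)=F_0$ and
\[
\partial_tG(x,t)=d\alpha(t)\,\ee^{A(t)}F(-x-t,t)=d\alpha(t)\,G(-x-2t,t).
\]
Regarding $F_0$ as a function of $(x,t)$ that is constant in $t$, we write this
as
\begin{equation}\label{volterra}
G=F_0+KG,\qquad (KG)(x,t)=d\int_0^t\alpha(s)\,G(-x-2s,s)\,ds .
\end{equation}

\begin{proposition}\label{prop:series}
Under \eqref{linear} there is exactly one weak solution. It is given by
\begin{equation}\label{series}
F(x+t,t)=\ee^{-A(t)}\sum_{n=0}^\infty(K^nF_0)(x,t),
\end{equation}
and the terms of the series satisfy
\begin{equation}\label{terms}
m\,\frac{A(t)^n}{n!}\le(K^nF_0)(x,t)\le M\,\frac{A(t)^n}{n!}.
\end{equation}
\end{proposition}

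\begin{proof}
The linear operator $K$ preserves order, and $K^n1=A^n/n!$ by induction. Applying
$K^n$ to $m\le F_0\le M$ gives \eqref{terms}. The series therefore converges
uniformly on bounded time intervals, and its sum solves \eqref{volterra} in
$C(\R_+;L^1(\TT))$. The difference $W$ of two solutions in this space satisfies
$W=K^nW$. Since $x\mapsto-x-2s$ preserves measure,
\[
\|W(\cdot,t)\|_{L^1}\le\frac{A(t)^n}{n!}\max_{s\le t}\|W(\cdot,s)\|_{L^1}
\longrightarrow0\qquad(n\to\infty).\qedhere
\]
\end{proof}

Summing \eqref{terms} over all $n$ gives $m\le F\le M$. Any time can serve as the
initial time, so
\begin{equation}\label{monotone}
M(t)\ \text{ is nonincreasing and }\ m(t)\ \text{ is nondecreasing}.
\end{equation}

\subsection{Contraction of the invariant domain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $s$ runs over $[0,1]$, the point $-x-2s$ goes exactly once around $\TT$. Hence
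the term $n=1$ of \eqref{series} vanishes at $t=1$:
\begin{equation}\label{cancel}
(KF_0)(x,1)=d\int_0^1F_0(-x-2s)\,ds=\frac d2\int_\TT F_0=\frac d2\int_I\rho_0=0 .
\end{equation}
Summing \eqref{terms} over $n\ne1$, with $A(1)=d$, we obtain
\[
\ee^{-d}(\ee^d-d)\,m\le F(\cdot,1)\le\ee^{-d}(\ee^d-d)\,M .
\]
This is \eqref{contraction} for $t=1$, and \eqref{monotone} extends it to all
$t\ge1$.
\end{proof}

\begin{rmk}
The following two complements are not needed for the theorems above.

(a) \emph{The constant is optimal to first order in $d$.} Let
$F_0(x)=\sgn\sin(j\pi x)$, with $j$ a positive integer. For $t\le1$ we have
$|KF_0|\le d/(2j)$, so \eqref{series} gives
$|F(x+1,1)-\ee^{-d}F_0(x)|\le d/(2j)$. Letting $j\to\infty$, we see that no
contraction constant can be smaller than $\ee^{-d}$. On the other hand,
$c(d)-\ee^{-d}\le d^2/2$.

(b) \emph{The proof extends to nonlinear damping.} Suppose that
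$0<d_1\le k(x)\alpha(t)g'(z)\le d_2$ for $x\in I$, $t<1$ and $|z|\le M-m$. For
$t<1$, the solution of Theorem~\ref{thm:wp} then has
$q=a(x,t)\bigl(F(x,t)-F(-x,t)\bigr)$ with $d_1\le a\le d_2$. The bounded function
$G(x,t)=\ee^{d_2t}F(x+t,t)$ solves $G=F_0+KG$ for $t\le1$, where now
\[
(KG)(x,t)=\int_0^t\bigl((d_2-a)\,G(x,s)+a\,G(-x-2s,s)\bigr)\,ds,
\qquad a=a(x+s,s).
\]
This operator preserves order, and iteration gives \eqref{series} and
\eqref{terms} with $A(t)=d_2t$. If $\int_I\rho_0=0$, the integral in
\eqref{cancel} vanishes, so in $(KF_0)(x,1)$ we may replace the second
coefficient $a$ by $a-d_1\ge0$. This term thus lies between $(d_2-d_1)m$ and
$(d_2-d_1)M$. Summing, and applying Theorem~\ref{thm:wp} from time $1$, we get
\eqref{contraction} with the constant $1-d_1\ee^{-d_2}$. Unlike the estimate in
\cite{AADS}, this requires neither data of bounded variation nor a further
relation between $d_1$ and $d_2$.
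\end{rmk}

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

We treat both cases together, taking $T_1=T_2=1$ in case \textbf{(a)}. Write
$c=c(d)$ and $\omega(t)=M(t)-m(t)$. By \eqref{mass}, $\rho$ has zero mean at all
times. So Theorem~\ref{thm:main} gives $\omega(\tau+1)\le c\,\omega(\tau)$
whenever $\alpha=1$ on $[\tau,\tau+1)$. Each period begins with $[T_1]$
consecutive intervals of this kind, and $\omega$ is nonincreasing by
\eqref{monotone}. Therefore
\[
\omega(t)\le c^{[T_1]\,[t/T_2]}(M-m)\le c^{[T_1](t/T_2-1)}(M-m)=C_1\ee^{-C_3t}.
\]
The zero mean also gives $m(t)\le0\le M(t)$. Hence $|J|=|f^+-f^-|\le\omega(t)$
and $|\rho|=|f^++f^-|\le2\omega(t)$ almost everywhere.\qed

\appendix
\section{Boundedness of weak solutions}\label{app}

This appendix is needed only for the uniqueness in Theorem~\ref{thm:wp}, and only
if Definition~\ref{def:weak} is read as allowing solutions that are not locally
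bounded in time.

Let $F$ be any weak solution. The function $N(t)=\|F(\cdot,t)\|_{L^\infty}$ is
finite, and it is lower semicontinuous because $F$ is continuous in $L^1$. We
claim that
\begin{equation}\label{claim}
\text{if $N$ is locally bounded on $(\tau,\tau')$, then $N\le N(\tau)$ on
$(\tau,\tau')$.}
\end{equation}
Indeed, let $\widetilde F$ be the solution constructed in Section~\ref{sec:wp}
from the datum $F(\cdot,\tau)$ at time $\tau$, so that
$|\widetilde F|\le N(\tau)$. Apply \eqref{L1} on $[s,t]\subset(\tau,\tau')$ and
let $s\downarrow\tau$. This gives $F(\cdot,t)=\widetilde F(\cdot,t)$, which
proves \eqref{claim}.

Let $U\subset(0,\infty)$ be the open set of times near which $N$ is bounded, and
suppose that $Z=(0,\infty)\setminus U$ is not empty. Apply Baire's theorem in $Z$
to the relatively closed sets $Z\cap\{N\le n\}$. It gives an integer $n$ and an
open interval $V\subset(0,\infty)$ meeting $Z$, such that $N\le n$ on $Z\cap V$.
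With at most one exception, the components of $U$ that meet $V$ have their left
endpoint in $Z\cap V$. By \eqref{claim}, $N\le n$ on these components, and $N$ is
also bounded on the exceptional one. So $N$ is bounded on $V$, which contradicts
$Z\cap V\ne\emptyset$. Hence $U=(0,\infty)$, and \eqref{claim} gives $N\le N(0)$.

\begin{thebibliography}{9}

\bibitem{AA} D. Amadori and F. Aqel,
\emph{On the decay in $W^{1,\infty}$ for the 1D semilinear damped wave equation
on a bounded domain}, arXiv:2009.00731.

\bibitem{AADS} D. Amadori, F. Aqel and E. Dal Santo,
\emph{Decay of approximate solutions for the damped semilinear wave equation on a
bounded 1d domain}, J. Math. Pures Appl. \textbf{132} (2019), 166--206.

\bibitem{CCEY} J. A. Ca\~nizo, C. Cao, J. Evans and H. Yolda\c{s},
\emph{Hypocoercivity of linear kinetic equations via Harris's theorem},
Kinet. Relat. Models \textbf{13} (2020), 97--128.

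\bibitem{CMP} Y. Chitour, S. Marx and C. Prieur,
\emph{$L^p$-asymptotic stability analysis of a 1D wave equation with a nonlinear
damping}, J. Differential Equations \textbf{269} (2020), 8107--8131.

\bibitem{CN} Y. Chitour and H.-M. Nguyen,
\emph{Exponential decay of solutions of damped wave equations in one dimensional
space in the $L^p$ framework for various boundary conditions},
ESAIM Control Optim. Calc. Var. \textbf{30} (2024), article 38.

\bibitem{EM} J. Evans and I. Moyano,
\emph{Quantitative rates of convergence to equilibrium for the degenerate linear
Boltzmann equation on the torus}, arXiv:1907.12836.

\bibitem{HN} B. Hanouzet and R. Natalini,
\emph{Weakly coupled systems of quasilinear hyperbolic equations},
Differential Integral Equations \textbf{9} (1996), 1279--1292.

\bibitem{Kac} M. Kac,
\emph{A stochastic model related to the telegrapher's equation},
Rocky Mountain J. Math. \textbf{4} (1974), 497--509.

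\bibitem{KMJC} M. Kafnemer, B. Mebkhout, F. Jean and Y. Chitour,
\emph{$L^p$-asymptotic stability of 1D damped wave equations with localized and
linear damping}, ESAIM Control Optim. Calc. Var. \textbf{28} (2022), article 1.

\end{thebibliography}

\end{document}
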